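\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}

\title{Side pairings and close packing on the pseudosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic boundary condition on the hyperbolic plane is obtained by pairing the sides of a regular polygon. We determine how such conditions behave for large polygons, taking as observable the close-packing fraction of hard discs of radius $r$. Almost all pairings reproduce the local geometry of the plane, and their close-packing fraction is $(4+o(1))\,re^{-r}$ for large $r$. Other pairings of the same polygon, with the same local geometry, reach the optimal density of the plane, which tends to $3/\pi$. The three symmetric families of Sausset and Tarjus do not reproduce the local geometry, and give a fraction of order $e^{-r}$. This answers, for hard discs, their question of how the side pairing affects the physics.
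\end{abstract}

\section{Introduction}

The boundary of a large region of the hyperbolic plane $H^2$ holds a finite fraction of its area. Bulk properties are therefore studied with periodic boundary conditions, that is, on closed surfaces. Sausset and Tarjus \cite{ST} sketched a classification of the conditions whose primitive cell is a regular polygon. Three choices enter: the genus, the number of sides and the pairing of the sides. They described three families of pairings that exist in every genus, proposed disc fluids as an application, and left open how the third choice affects the physics.

Much is now known about the combinatorics. Pairings exist whenever Euler's formula allows them \cite{EEK}, and their number follows from the enumeration of one-face maps \cite{GS}. There are also boundary conditions that provably recover the one-particle properties of the plane, built from towers of normal subgroups \cite{LP} or from random covers \cite{MP,MPvH}. These constructions do not keep the primitive cell regular.

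Less is known for interacting particles. Hard discs have been simulated in periodic polygons \cite{MK}. Bowen and Radin defined the optimal density $D(r)$ of the infinite plane \cite{BR}, and Bowen proved that it is continuous and is approached by periodic packings \cite{Bowen}. The work closest to ours is that of Bowen, Michelen and Perkins \cite{BMP}. They show by an annealed entropy argument that the optimal lattice packings are not limits of factors of a Poisson process, and they deduce a phase transition. As far as we know, the close-packing density under a typical boundary condition has not been determined for any model of large hyperbolic surfaces.

We determine it here, with the sharp constant for large discs, for the polygons of \cite{ST}. We also find the density given by the best pairing, for every radius, and the order of the density given by the three symmetric families. The three answers have different orders of magnitude.

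Several ideas are borrowed. Random gluings of ideal polygons were used to study closed surfaces by Brooks and Makover \cite{BM}. The combination of a second moment bound with concentration is due to Frieze \cite{Frieze}, and our law is a geometric counterpart of the independence ratio $2\log d/d$ of random graphs \cite{Frieze,FL,AF}. In those works the degree $d$ is large. Here the degree is fixed, the range of the exclusion is large, and the discs can enter cusps. Our construction of optimal pairings adapts that of \cite{Bowen}, with an extra step that produces a single regular polygon of prescribed size.

Section 2 recalls the flat case. Section 3 sets up the formalism. Section 4 states the theorem and treats typical and optimal pairings. Section 5 deals with the symmetric families and with the hard-disc fluid. Geometric and probabilistic estimates are proved in two appendices.

\section{The Euclidean case as a benchmark}

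For a surface $X$ of finite area, let $\cN(X,r)$ be the largest number of disjoint embedded open discs of radius $r$. Let $\phi_r(X)$ be the fraction of the area that they cover. A sequence of surfaces is \emph{bulk-like} if, for every $r$, the fraction of the area where the injectivity radius is less than $r$ tends to zero. This is Benjamini--Schramm convergence to the plane.

In the Euclidean plane the regular primitive cells are the square and the hexagon, each with one pairing. Both give bulk-like sequences as the cell grows. A packing of the torus lifts to the plane, so $\phi_r\le\pi/\sqrt{12}$ by Thue's theorem. Conversely, one can fill the cell with a piece of the triangular packing and lose only a boundary layer. Hence $\phi_r\to\pi/\sqrt{12}$ for both cells.

From now on the curvature is $-1$, so a disc has area $2\pi(\cosh r-1)\sim\pi e^r$. The lifting argument survives and gives
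\begin{equation}\label{eq:D}
\phi_r(X)\le D(r),
\end{equation}
where $D(r)$ is the largest density of an isometry-invariant random packing of $H^2$ \cite{BR}. One has $D(r)\to3/\pi$ as $r\to\infty$. The upper bound is the triangle bound \cite{FT,BR}, and the lower bound comes from shrinking the discs centred on the vertices of the tilings $\{3,m\}$. The filling argument fails, because the boundary layer is no longer negligible.

\section{Side pairings in the hyperbolic plane: fundamentals}

\subsection{Polygons, permutations and cells}

Consider the regular $p$-gon with angles $2\pi/q$. The pair $(p,q)$ is \emph{admissible} if $p$ is even, $q\ge3$ divides $p$, and $p/q-p/2+1=2-2g$ for an integer $g\ge2$. We write $n=p$ and let $n\to\infty$ through admissible pairs, with either $q=q_\infty$ constant or $q\to q_\infty=\infty$. Every sequence has a subsequence of one of these kinds.

The limit $n\to\infty$ is always taken before $r\to\infty$. Constants $C$ depend only on $q_\infty$ unless they carry a subscript. An event is \emph{exponentially likely} if it fails with probability at most $e^{-cn}$ for large $n$, with $c>0$ independent of $n$.

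Label the sides by $\mathbb Z/n$, let permutations act on the right, and let $\chi$ be the shift $i\mapsto i+1$. An orientable identification of the sides is a \emph{matching} $\alpha$, that is, an involution without fixed points. The vertices of the quotient are the cycles of $\beta=\alpha\chi$. We call $\alpha$ a \emph{pairing} if all these cycles have length $q$. The quotient $X$ is then a smooth surface of genus $g$.

Join the centre of the polygon to its corners and to the midpoints of its sides. In $X$, the two right triangles along the first half of side $i$ form an isosceles triangle $K_n$, with apex angle $2\pi/q$ and base angles $\pi/p$. We call it \emph{cell} $i$. Its base is glued to cell $i\alpha$ and its legs to the cells $i\beta^{\pm1}$.

Simultaneous conjugation of $\alpha,\beta,\chi$ only relabels the cells. A uniformly random pairing can therefore be sampled by fixing any $\beta$ with cycles of length $q$, taking a uniform matching $\alpha$, and conditioning $\alpha\beta$ to have one cycle. For an arbitrary matching we call the cycles of $\alpha\beta$ its \emph{faces}.

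\subsection{Switchings and the one-face constraint}

A \emph{switching} replaces two pairs $\{u,u'\},\{v,v'\}$ by $\{u,v'\},\{v,u'\}$.

\begin{lemma}\label{lem:face}
Fix $\beta$ as above. A matching with $f$ faces can be given one face by at most $f$ switchings. A uniform matching has one face with probability $e^{-o(n)}$.
\end{lemma}

\begin{proof}
By Euler's formula and admissibility, $f$ is odd. Suppose $f\ge3$. A switching multiplies $\alpha\beta$ by $(u\,v)(u'\,v')$, and a transposition merges two cycles or splits one.

Suppose that some matched $u,u'$ lie in different faces, and take $v$ in a third face. After exchanging $u$ and $u'$ if necessary, $u'$ and $v'$ lie in different faces. Both transpositions then merge cycles, and $f$ drops by $2$.

Otherwise each face is a connected component of the $q$-regular graph defined by $(\alpha,\beta)$. Switch an edge lying on a cycle of one component with an edge of another. The two components become one, which has two faces. We are now in the previous case, with the same $f$. This proves the first claim.

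For the second, follow the face of a given label, revealing $\alpha$ as needed. The probability of meeting a label already seen within $L=\lceil n^{1/3}\rceil$ steps is $O(L^2/n)$. The mean number of faces is therefore at most $n/L+O(L^2)=O(n^{2/3})$. So at least half of all matchings lie within $O(n^{2/3})$ switchings of a one-face matching. At most $n^{2j}$ matchings lie within $j$ switchings of a given one, and the claim follows.
\end{proof}

\subsection{Ideal tiles}\label{sec:ideal}

The triangles $K_n$ converge to a triangle $K$ with angles $2\pi/q_\infty,0,0$ and area $A=\pi(1-2/q_\infty)$. It is a fundamental domain of the lattice $\Gamma=\mathbb Z_2*\mathbb Z_{q_\infty}$, where $\mathbb Z_\infty=\mathbb Z$. An action $(\alpha',\beta')$ of $\Gamma$ on $n$ labels, free on the finite factors, glues $n$ copies of $K$ into a cusped surface $Y$. Its points are written $(i,z)$ with $z\in K$. The geodesics from $(i,z)$ to $(j,z')$ come from the $\gamma\in\Gamma$ with $i\gamma=j$, and have length $d(z,\gamma z')$.

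We view $Y$ as a \emph{gluing} of regular ideal polygons, called \emph{tiles}.
\begin{itemize}
\item[-] If $q_\infty<\infty$, a tile consists of the $q$ cells around an apex. We keep $\beta'=\beta$ fixed, and $\alpha'$ matches the $n$ sides of the tiles.
\item[-] If $q_\infty=\infty$, a tile is one cell. Here $\alpha'$ matches the $n$ bases, and $\beta'$ matches the $n$ left legs with the $n$ right legs.
\end{itemize}
In the \emph{random gluing} these matchings are uniform and independent. In both cases a side has $n$ or $n-1$ possible partners.

The tiling of $H^2$ by tiles is symmetric in each of its edges, and its dual graph is a tree. The tiles are thus the Voronoi cells of their centres. Let $o\in K$ be the tile centre. The \emph{depth} $h(z)$ is the distance from $z$ to the nearest tile centre. In a cusp $h=\log\operatorname{Im}z+O(1)$, so on $Y$, for $r\ge1$,
\begin{equation}\label{eq:deep}
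\area\{h\ge u\}\le Cne^{-u},\qquad
\#\{\text{discs of a packing centred in }\{h\ge u\}\}\le Cne^{-u-r}.
\end{equation}
The second bound follows from the first, since each such disc contains a unit disc of depth at least $u+r-C$.

\begin{lemma}\label{lem:compare}
Given $r>\delta>0$, there is $\delta'>0$ with the following property for large $n$. Suppose that the permutations $(\alpha,\beta)$ of $X$ and $(\alpha',\beta')$ of $Y$ differ on at most $\delta'n$ labels. Then
\[
\cN(X,r-\delta)\ge\cN(Y,r)-\delta n,\qquad
\area\{\mathrm{inj}_X\ge r-\delta\}\ge\area\{\mathrm{inj}_Y\ge r\}-\delta n,
\]
and the same holds with $X$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
Draw $K$ and $K_n$ in the Klein model, with a common axis and with the midpoint of the base at the origin. The linear map taking $K$ to $K_n$ tends to the identity, so it is $(1+o(1))$-bi-Lipschitz on $\{h\le t\}$ for fixed $t$. It commutes with the reflection in the axis and hence respects the gluings. Use it to define depth on $X$.

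Remove from both surfaces the points of depth at least $t$ and the tiles at which the gluings differ. What remains is related by a locally $(1+o(1))$-bi-Lipschitz homeomorphism. The image of an embedded disc of radius $r$ is simply connected, so it contains an embedded disc of radius $r-\delta$ about the image of the centre.

Discs that meet the removed set lie in its $2r$-neighbourhood. In either surface this has area at most $n(Ce^{3r-t}+C_{t,r}\delta'+o(1))$. Take $t$ large and then $\delta'$ small.
\end{proof}

Call a tile \emph{$\ell$-cyclic} if its neighbourhood of radius $\ell$ in the dual graph of $Y$ is not a tree. For fixed $\ell$ and $\delta$, the random gluing satisfies
\begin{equation}\label{eq:cycles}
\PP(\text{more than $\delta n$ tiles are $\ell$-cyclic})\le e^{-c_{\ell,\delta}\,n\log n}.
\end{equation}
Indeed, degrees are bounded, so this event forces $j=\lceil\delta''n\rceil$ disjoint cycles of length at most $2\ell+1$, for some small $\delta''>0$. The expected number of such families is at most $C_\ell^{\,j}/j!$.

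A disc of radius $r$ centred at depth at most $t$ meets boundedly many tiles of $H^2$. It is therefore embedded in $Y$ unless its tile is $\ell$-cyclic, for a suitable $\ell=\ell(t,r)$. So gluings with $o(n)$ $\ell$-cyclic tiles for every $\ell$ are bulk-like.

We can now couple a random pairing with the random gluing. Take $\alpha=\alpha'$. If $q_\infty=\infty$, define $\beta$ by listing the cycles of $\beta'$ one after another and cutting the list into blocks of length $q$. If $\beta'$ has $m$ cycles, this changes at most $m+n/q$ values. Since $\EE\,2^m=n+1$, the hypothesis of Lemma~\ref{lem:compare} is exponentially likely. Finally, condition $\alpha\beta$ to have one face. As $\beta$ is independent of $\alpha$, this gives a uniform pairing. By Lemma~\ref{lem:face}, \emph{exponentially likely events remain so after this conditioning.}

\subsection{Patches and links}

Fix $R$. For $z\in H^2$ with $h(z)<R$, the \emph{patch} $T_z$ is the set of tiles whose centres are at distance less than $R$ from $z$. It has at most $Ce^R$ tiles. Each edge bisects the two adjacent centres, so crossing an edge away from $z$ cannot bring the centre closer to $z$. Hence $T_z$ is a subtree.

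A set of points of $Y$ is \emph{spread} if their patches project injectively to disjoint sets of tiles. Given a spread set, condition on the gluings inside its patches. The rest of the gluing is still uniform. The unglued sides of the patches are \emph{ports}, and the tiles outside the patches are \emph{free}. Let $\sigma$ be the fraction of tiles that lie in patches.

A \emph{chain} is a sequence of glued pairs of sides that leads from one port to another through distinct free tiles. Its \emph{length} is the number of pairs. Its \emph{shape} consists of its two ports and the turns that it takes in the free tiles.

Take two points $(i,z)$, $(j,z')$ of the set, and $\gamma$ with $T_z\cap\gamma T_{z'}=\emptyset$. The path between these two subtrees defines a shape, from which the two points and $\gamma$ can be recovered. If a chain of this shape occurs, then $i\gamma=j$.

Now choose $M$ such shapes, of length at most $\Lambda$, and call the chains of these shapes \emph{links}. Put
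\[
\lambda_1=\frac1n\max_v\#\{\text{shapes with port }v\},\qquad
\lambda_0=\frac1{n^2}\sum_{\text{shapes}}\text{length}.
\]

\begin{lemma}\label{lem:links}
Let $\Lambda$ and $\theta>0$ be independent of $n$, with $\lambda_1+\Lambda(\sigma+\lambda_0)\le\theta$. There is $c_0>0$, depending only on $q_\infty$, such that for large $n$:
\begin{itemize}
\item[(a)] If $\theta\le c_0$, then $\PP(\text{no link})\ge\exp[-(1+C\theta)M/n]$. Moreover, conditioning on the absence of links at most doubles the probability of any set of at most $\Lambda$ pairs that uses at most four ports.
\item[(b)] If $\Lambda\theta\le c_0$, then $\PP(\text{no link})\le\exp[-(1-C\Lambda\theta)M/n]$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{ap:links}.

\section{Classifying and building side pairings}

\subsection{The classification}

\begin{theorem}
Let $p\to\infty$ through admissible pairs, with $q$ constant or $q\to\infty$.
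\begin{itemize}
\item[(i)] \emph{Typical pairings.} Let $X$ come from a uniformly random pairing. For all $r,\eps>0$, it is exponentially likely that the injectivity radius is at least $r$ on a fraction $1-\eps$ of $X$. For all $\eps>0$ and $r\ge r_0(\eps,q_\infty)$, it is exponentially likely that
\[
(4-\eps)\,re^{-r}\le\phi_r(X)\le(4+\eps)\,re^{-r}.
\]
\item[(ii)] \emph{Optimal pairings.} For every $r>0$, the maximum of $\phi_r$ over all pairings tends to $D(r)$. This limit is attained along a bulk-like sequence.
\item[(iii)] \emph{Symmetric pairings.} Consider the canonical pairing of the $4g$-gon, and the pairings of opposite sides of the $4g$-gon and the $(4g+2)$-gon. These three families are not bulk-like. For $r\ge2$ and large $g$ they satisfy $C^{-1}e^{-r}\le\phi_r\le Ce^{-r}$.
\end{itemize}
\end{theorem}

\begin{table}[h]
\centering
\caption{Side pairings of a large regular polygon.}
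\medskip
\begin{tabular}{lcc}
\hline
Pairing & Bulk-like & Close-packing fraction for large $r$\\
\hline
Three symmetric families & no & of order $e^{-r}$\\
All but an exponentially small fraction & yes & $(4+o(1))\,re^{-r}$\\
Those of section \ref{sec:best} & yes & $D(r)=3/\pi+o(1)$\\
\hline
\end{tabular}
\end{table}

The first statement in (i) follows from \eqref{eq:cycles}, Lemma~\ref{lem:compare} and the coupling of section~\ref{sec:ideal}. For the second, put
\[
k_r=\frac{4A}{\pi}\,re^{-2r}\,n .
\]
This number of discs covers a fraction $(4+o(1))re^{-r}$ of the area $An$. By the coupling and Lemma~\ref{lem:compare}, used at radii $r\pm\delta$, it suffices to show the following for the random gluing. For every $\eps>0$ and large $r$, it is exponentially likely that $\cN(Y,r)=(1+O(\eps))k_r$.

\subsection{Typical pairings: upper bound}

Fix small $\eps,\delta>0$ and let $H=r-\frac12\log r$. Choose a $\delta$-net of $\{z\in K:h(z)\le H\}$ with at most $C_\delta r$ points, and copy it into every cell.

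Suppose that $\cN(Y,r+\delta)\ge(1+4\eps)k_r$. By \eqref{eq:deep}, at most $Cn\sqrt r\,e^{-2r}=o(k_r)$ centres are deeper than $H$. Discard them and move the others to the net. We obtain $k=\lceil(1+3\eps)k_r\rceil$ net points that are the centres of a packing of radius $r$. The number of $k$-sets of net points is at most
\[
(eC_\delta rn/k)^k\le(C'_\delta e^{2r})^k .
\]

Fix one such set. Take $s$ and $L$ from Lemma~\ref{lem:count}(b) in Appendix~\ref{ap:geo}, and put $R=r-s$. If the set gives a packing, it is spread, because the tile centres of each patch lie inside the corresponding disc. Condition on the patches.

Choose the shapes of length at most $L$ that correspond to geodesics shorter than $2r$. A packing has no link of these shapes. By Lemma~\ref{lem:count}(b),
\[
\frac Mn\ge\binom k2\frac{(1-\eps)\pi e^{2r}}{An}\ge\Bigl(1+\frac{3\eps}2\Bigr)2rk .
\]
Here $\sigma\le Cre^{-r}$. A shape is determined by two ports and at most $L$ turns, so $\lambda_1\le C_L\sigma$ and $\lambda_0\le C_L\sigma^2$. For large $r$, Lemma~\ref{lem:links}(b) bounds the probability that the set gives a packing by $e^{-(1+\eps)2rk}$.

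Summing over all sets, we get $\PP(\cN(Y,r+\delta)\ge(1+4\eps)k_r)\le e^{-\eps rk}$ for large $r$. Taking $\delta=\eps$ gives the upper bound.

\subsection{Typical pairings: lower bound}

We now use only the points $(i,o)$, which we identify with their labels. Put
\[
k=\lfloor(1-\eps)k_r\rfloor,\qquad R=\sqrt r,\qquad B=\{\gamma:d(o,\gamma o)<2r\}.
\]
Let $f$ be the largest size, capped at $k$, of a set of labels at mutual distances at least $2r$ in $Y$. We first show that $f$ is close to $k$ with a probability that is not too small, and then use concentration.

\paragraph{The cost of avoiding links.}
Let $B^*$ be the set of $\gamma\in B$ with $T_o\cap\gamma T_o=\emptyset$. This excludes at most $Ce^{2R}$ elements, so Lemma~\ref{lem:count}(a) gives
\[
\psi:=\frac{|B^*|}{n}=(1+o(1))\frac{\pi e^{2r}}{An},\qquad \frac{\psi k}2=(1-\eps+o(1))\,2r .
\]
Take a spread set of at most $2k$ labels and a collection $Q$ of pairs from it. Use the shapes given by these pairs and by $B^*$, so that $M/n=\psi|Q|\le Crk$. By Lemma~\ref{lem:edges},
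\[
\Lambda= Cre^r,\qquad \sigma\le Cre^{R-2r},\qquad \lambda_1\le Cre^{-R/2},\qquad \lambda_0\le Cr^5e^{-2r}.
\]
Lemma~\ref{lem:links}(a) thus applies with $\theta=Cre^{-\sqrt r/2}$. To apply part (b), keep only the shapes of length at most $r^{20}$. By Lemma~\ref{lem:edges}(b), this discards a fraction at most $Cr^{-17}$ of them. The two parts together give
\begin{equation}\label{eq:cost}
\PP(\text{no link})=\exp\bigl[-\psi|Q|+O(kr^{-16})\bigr].
\end{equation}

A short geodesic may also pass through a third patch. A \emph{detour from $i$} is a pair of disjoint chains of the following kind. For some $\gamma\in B^*$, the tile path of $\gamma$ started at $i$ leaves the patch of $i$ by the first chain, crosses the patch that it reaches, and continues by the second chain.

Let $|\gamma|$ be the number of edges between $o$ and $\gamma o$. Given $i$ and $\gamma$, the two shapes are fixed by their lengths and their final ports. This leaves at most $|\gamma|^2(C\sigma n)^2$ choices, each realized with probability at most $C/n^2$. For $k$ labels, the mean number of detours is therefore at most
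\[
Ck\sigma^2\sum_{\gamma\in B}|\gamma|^2\le Ckr^6e^{2R-r}.
\]
By Lemma~\ref{lem:links}(a), the absence of links at most doubles this bound. Given that absence, there are at most $\eps k$ detours with probability at least $1/2$.

\paragraph{The second moment.}
Two packings can be strongly correlated without sharing any centre. We remove this correlation by thinning. Let $W$ contain each label independently with probability $\nu=e^{-3R}$. Let $Z$ count the $k$-sets $S\subset W$ such that
\begin{itemize}
\item[-] $S$ is spread, and no label of $W\setminus S$ is within $2R$ of $S$;
\item[-] $S$ has no link between any of its pairs, and has at most $\eps k$ detours.
\end{itemize}
At most $Ce^{2R}$ labels lie within $2R$ of a given one. Outside the event \eqref{eq:cycles}, for suitable $\ell$ and $\delta$, a fraction at least $(1-Cke^{2R}/n)^k$ of all $k$-sets is therefore spread. Given the gluing, the conditions on $W$ hold with probability at least $\nu^k(1-\nu)^{Cke^{2R}}$. With $E=kr^{-15}$, equation \eqref{eq:cost} yields
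\[
\EE Z\ge\binom nk\nu^k\exp\Bigl[-\psi\binom k2-E\Bigr].
\]

If $S$ and $S'$ are both counted, the first condition makes $S\cup S'$ spread. This union has no link for the pairs inside $S$ or inside $S'$. If $|S\cap S'|=j$, then by \eqref{eq:cost} both are counted with probability at most
\[
\nu^{2k-j}\exp\Bigl[-2\psi\binom k2+\psi\binom j2+E\Bigr].
\]
The fraction of pairs $(S,S')$ with overlap $j$ is at most $\binom kj(k/n)^j$. Hence
\[
\frac{\EE Z^2}{(\EE Z)^2}\le e^{3E}\sum_j\binom kj\Bigl(\frac{k\,e^{\psi k/2}}{n\nu}\Bigr)^j
=e^{3E}\bigl(1+e^{-2\eps r+o(r)}\bigr)^k\le e^{4E},
\]
and $\PP(Z>0)\ge e^{-4E}$.

Suppose that $S$ is counted. Delete the labels from which a detour starts, and those in $\ell$-cyclic tiles, with $\ell$ large in terms of $r$. A geodesic shorter than $2r$ between two remaining labels would follow a simple path of tiles. This path would give a link if it met no third patch, and a detour otherwise. Both are excluded. With \eqref{eq:cycles} we conclude that
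\begin{equation}\label{eq:weak}
\PP\bigl(f\ge(1-2\eps)k\bigr)\ge\tfrac12\exp(-4k/r^{15}).
\end{equation}

\paragraph{Concentration.}
The random gluing is a function of one or two uniform permutations of $n$ objects. A transposition $\tau$ acts as a switching: it cuts $Y$ along two edges $e,e'$ and reglues them crosswise. Write $f^\tau$ for the new value of $f$, and let $S$ be optimal before the switching.

A new path shorter than $2r$ between labels of $S$ must meet the new seams. One of its ends was then within $r$ of $e$ or $e'$. By Lemma~\ref{lem:edges}(d), applied to one lift of each label, at most $Cr$ labels are so placed. Thus $|f-f^\tau|\le Cr$.

Most switchings do not decrease $f$. Suppose that $e$ and $e'$ are more than $\Lambda$ apart in the dual graph, and that neither borders a $2\Lambda$-cyclic tile. A new geodesic shorter than $2r$ crosses at most $\Lambda$ edges, so it crosses the new seams exactly once. This requires $d(S,e)+d(S,e')<2r$. By Lemma~\ref{lem:edges}(a), at most $Ck^2r^3e^{2r}$ pairs of edges satisfy this condition. Outside the event \eqref{eq:cycles}, with $\delta$ small, we therefore have
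\[
V:=\frac1n\sum_\tau(f-f^\tau)_+^2\le Cr^6k .
\]

The modified logarithmic Sobolev inequality for random transpositions \cite{GQ} states that, for every function $G$ on the symmetric group,
\[
\operatorname{Ent}(e^G)\le\frac Cn\sum_\tau\EE\bigl[(G-G^\tau)(e^G-e^{G^\tau})\bigr],
\]
where $\operatorname{Ent}(U)=\EE[U\log U]-\EE U\log\EE U$. It tensorizes to two independent permutations. For $0\le u\le1$ it gives
\[
\operatorname{Ent}(e^{uf})\le Cu^2\,\EE[Ve^{uf}]\le Cu^2r^6k\,\EE e^{uf}.
\]
The event \eqref{eq:cycles} is harmless in the last step, because $Ve^{uf}\le Cr^2ne^k$ always and $\EE e^{uf}\ge1$. Integrating in $u$ (Herbst's argument) gives $\log\EE e^{u(f-\EE f)}\le Cu^2r^6k$, and so
\[
\PP(f\ge\EE f+\eps k)\le\exp\bigl(-\eps^2k/(Cr^6)\bigr).
\]
For large $r$ this is smaller than the bound in \eqref{eq:weak}. Hence $\EE f\ge(1-3\eps)k$.

Since $|f-f^\tau|\le Cr$, Azuma's inequality shows that $f\ge(1-4\eps)k$ with probability at least $1-\exp(-\eps^2k^2/(Cr^2n))$. This is exponentially likely, as $k$ is proportional to $n$. By \eqref{eq:cycles}, all but $\eps k$ of the corresponding discs are embedded. Thus $\cN(Y,r)\ge(1-5\eps)k$ is exponentially likely, and part (i) is proved.

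\subsection{Building optimal pairings}\label{sec:best}

Fix $r,\delta>0$ and take an invariant random packing of radius $r'=r+2\delta$ and density $D(r')$. Discard the centres deeper than a large constant, losing a fraction at most $\delta$ of them. Move the others by at most $\delta$, equivariantly, to the $\Gamma$-translates of a finite subset of $K$. The result $\xi$ is a $\Gamma$-invariant random packing of radius $r+\delta$, with finitely many possible configurations in a tile. Choose $\rho$ so that allowed positions in tiles more than $\rho$ apart in the tree are more than $2r'$ apart.

Give each unglued tile an independent \emph{pattern}, distributed as the restriction of $\xi$ to the ball of radius $\rho$ around a tile. Place in the tile the centres prescribed by the middle of its pattern. Colour each side by the part of the pattern lying within distance $\rho$ of both tiles adjacent to that side.

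By invariance, two colours that agree under the gluing isometry have the same expected number of sides. By the law of large numbers, all but $o(n)$ sides can be glued to sides of the agreeing colour. Do so uniformly at random, and glue the leftover sides arbitrarily.

Consider a tile farther than $\rho$ from all leftover sides. By induction on $j\le\rho$, the centres reached from it in $j$ steps are those of its pattern. The centres in such tiles therefore give a packing of $Y$ of radius $r+\delta$. With probability tending to one, their number is at least
\[
(1-2\delta)\,\frac{D(r')\,An}{2\pi(\cosh r'-1)} .
\]
Each colour class has size proportional to $n$. The mean number of cycles of a given length that avoid the leftover sides is thus bounded. So we can choose the gluings with $o(n)$ $\ell$-cyclic tiles for every $\ell$.

If $q_\infty=\infty$, then $\beta'$ has $o(n)$ cycles, and the permutation $\beta$ of section~\ref{sec:ideal} differs from it on $o(n)$ labels. In all cases, a short face of $(\alpha',\beta)$ is a short cycle of the gluing or passes through an altered label. There are hence $o(n)$ faces. By Lemma~\ref{lem:face}, $o(n)$ switchings turn $\alpha'$ into a pairing of the regular $p$-gon.

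By Lemma~\ref{lem:compare}, the resulting surfaces are bulk-like and carry as many discs of radius $r$, up to $o(n)$. The function $D$ is continuous \cite{Bowen}. Letting $\delta\to0$ slowly and using \eqref{eq:D} proves part (ii).

\section{Examples of applications}

\subsection{The three symmetric families}

For the families of \cite{ST} one has $q=4g$ or $q=2g+1$, so $q_\infty=\infty$. We build $Y$ from the same permutations as $X$. In all three cases $\alpha$ commutes with $\chi^4$. The word $\gamma_0=\alpha\chi^4\alpha\chi^{-4}$ therefore fixes every label, although it has infinite order in $\Gamma=\langle\alpha\rangle*\langle\chi\rangle$.

Every point $(i,z)$ of $Y$ thus lies on an essential loop of length $d(z,\gamma_0z)\le2h(z)+C$. So the injectivity radius can reach $r$ only at depth at least $r-C$. By \eqref{eq:deep},
\[
\area\{\mathrm{inj}_Y\ge r\}\le Cne^{-r},\qquad \cN(Y,r)\le Cne^{-2r}.
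\]
By Lemma~\ref{lem:compare}, the surfaces $X$ are not bulk-like, and $\phi_r(X)\le Ce^{-r}$.

For the lower bound, the inradius $\rho$ of the polygon satisfies $\cosh\rho=\cos(\pi/q)/\sin(\pi/p)$, so $e^\rho$ is of order $n$. A disc of radius $r$ internally tangent to the incircle subtends the angle $2\arcsin(\sinh r/\sinh(\rho-r))$ at the centre. At least $ne^{-2r}/C$ such discs fit side by side. This proves part (iii). In particular, raising the genus within these families does not remove finite-size effects.

\subsection{The hard-disc fluid}

At activity $\zeta\ge1$, the pressure of the fluid on $X$, in units of the temperature, is
\[
P(X)=\frac1{\area X}\log\sum_m\frac{\zeta^m}{m!}\operatorname{vol}\{\text{packings by $m$ labelled discs of radius $r$}\}.
\]
The sum is at most $\zeta^{\cN(X,r)}e^{\area X}$. It is at least $\zeta^{\cN(X,r+1)}$, since each centre of a packing of radius $r+1$ can move freely in a unit disc. For large $r$ and then large $n$, the theorem gives
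\[
P\le1+Cre^{-2r}\log\zeta\quad\text{for typical pairings},\qquad
P\ge C^{-1}e^{-r}\log\zeta\quad\text{for suitable pairings}.
\]
These bounds are incompatible when $\zeta$ is large. Two bulk-like sequences built from the same polygons can therefore have pressures that stay apart as the genus grows. For large discs, the thermodynamic limit is not determined until the side pairing is specified.

Part (i) is asymptotic in $r$, and so concerns strong curvature. We do not determine the close-packing fraction of a typical pairing at a given small radius.

\appendix

\section{Counting geodesics}\label{ap:geo}

\begin{lemma}\label{lem:count}
Let $r\to\infty$ and $H=r-\frac12\log r$. The following hold uniformly for $h(z),h(z')\le H$.
\begin{itemize}
\item[(a)] If $d=2r+O(1)$, then $\#\{\gamma:d(z,\gamma z')<d\}=(1+o(1))\pi e^d/A$.
\item[(b)] For each $\eps>0$ there are $s$ and $L$ such that, with $R=r-s$, at least $(1-\eps)\pi e^{2r}/A$ elements $\gamma$ satisfy $d(z,\gamma z')<2r$ and define a shape of length at most $L$.
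\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $h,h'$ for the two depths, so that $d-h-h'\ge\log r-O(1)$. Convolve the indicators of the balls of radii $d\pm\delta$ with a smooth radial probability density supported in radius $\delta$. This gives kernels above and below the indicator of the ball of radius $d$. Apply to them the spectral expansion of automorphic kernels \cite[Theorem 7.4]{Iw}.

The Selberg transform of the ball of radius $d$ is
\[
2\sqrt2\int_{-d}^d(\cosh d-\cosh u)^{1/2}e^{itu}\,du ,
\]
which is $O(e^{d/2}\min(d,1/|t|))$ for real $t$. Smoothing multiplies it by a bounded, rapidly decreasing factor. The contributions are as follows.
\begin{itemize}
\item[-] The constant eigenfunction gives $(1+O(\delta)+o(1))\pi e^d/A$.
\item[-] Each of the finitely many eigenvalues $a(1-a)$ with $\frac12<a<1$ has transform $O(e^{ad})$ and eigenfunction $O(e^{(1-a)h})$. It gives $O(e^de^{-(1-a)(d-h-h')})=o(e^d)$.
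\item[-] The finitely many cusp forms with real $|t|\le1$ are bounded, and give $O(de^{d/2})$.
\item[-] The Eisenstein series are $O(e^{h/2})$ for $|t|\le1$, and give $O(e^{(d+h+h')/2}\log d)$ there.
\item[-] The squared moduli at $z$ of the eigenfunctions and Eisenstein series with $|t|\le T$ have total mass $O(T^2+Te^h)$ \cite[Proposition 7.2]{Iw}. By Cauchy--Schwarz, the range $|t|>1$ gives $O_\delta(e^{(d+h+h')/2})$.
\end{itemize}
As $e^{(d+h+h')/2}=O(e^d/\sqrt r)$, letting $\delta\to0$ proves (a).

(b) Fix large $s$ and $t$. Among the $\gamma$ with $2R\le d(z,\gamma z')<2r$, call $\gamma$ \emph{bad} if the segment $[z,\gamma z']$ has a point of depth at least $t$ whose distance from $z$ lies in $[r-s-t,r+s+t]$.

Suppose $\gamma$ is not bad. The patches are disjoint. The points of the segment at distance $R-t$ from its ends have depth less than $t$, so they lie in the respective patches. The part between them has length at most $2s+2t$ and depth less than $t$. It therefore crosses at most $L=L(s,t)$ edges. It remains to count the bad $\gamma$.

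Fix an invariant family of disjoint horoballs, which contains all points of depth at least $t-1$ when $t$ is large. Normalize one of them as $\{\operatorname{Im}w>y_0\}$, with stabilizer generated by $w\mapsto w+1$. We use the inequality
\begin{equation}\label{eq:width}
|\operatorname{Re}(w-w')|\le(e^\rho\operatorname{Im}w\operatorname{Im}w')^{1/2}\qquad\text{if }d(w,w')<\rho .
\end{equation}
It shows that $z$ and $\gamma z'$ share a horoball for only $O(e^{r+H})=o(e^{2r})$ elements $\gamma$. We set these aside.

For $w$ in a horoball, let $N_\rho(w,z)$ count the $\gamma$ with $d(w,\gamma z)<\rho$. Let $N'_\rho(w,z)$ count those for which $\gamma z$ is outside that horoball. Modulo the stabilizer, at most $1+C/y$ elements have $\operatorname{Im}\gamma z>y$, uniformly in $z$ \cite[\S2.6]{Iw}. Summing \eqref{eq:width} over dyadic heights $y$ between $e^{-\rho}\operatorname{Im}w$ and $y_0$ gives
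\[
N'_\rho(w,z)\le\sum_y\frac Cy\,(e^\rho y\operatorname{Im}w)^{1/2}\le Ce^\rho .
\]
The integral of $N_\rho-N'_\rho$ over the cusps of $\Gamma\backslash H^2$ is the area of the part of the ball of radius $\rho$ about $z$ that lies in the horoball of $z$. By \eqref{eq:width} this is at most $Ce^{(\rho+H)/2}$. Hence, for $\rho=r+O(1)$,
\[
\int_{\Gamma\backslash\{h\ge t-1\}}N_\rho(w,z)\,dw\le(Ce^{-t}+o(1))\,e^\rho .
\]

Suppose that the deep point of a bad $\gamma$ is at a distance in $[j,j+1)$ from $z$. Every $w$ in the unit disc about it has depth at least $t-1$. It is within $j+2$ of $z$ and within $2r-j+1$ of $\gamma z'$, and one of these ends is outside its horoball. By unfolding, the number of such $\gamma$ is at most
\[
\int_{\Gamma\backslash\{h\ge t-1\}}\bigl[N'_{j+2}(w,z)N_{2r-j+1}(w,z')+N_{j+2}(w,z)N'_{2r-j+1}(w,z')\bigr]dw
\le(Ce^{-t}+o(1))e^{2r}.
\]
There are $O(s+t)$ values of $j$. By (a), the number of $\gamma$ in the range that are not bad is at least
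\[
\bigl(1-e^{-2s}-C(s+t)e^{-t}-o(1)\bigr)\pi e^{2r}/A .
\]
Choose $s$ large and then $t$ large.
\end{proof}

\begin{lemma}\label{lem:edges}
In the tiling of $H^2$, for $r\ge1$:
\begin{itemize}
\item[(a)] At most $C(j+1)e^j$ tile centres lie within $j$ of a given edge, and at most $C(j+1)e^j$ edges lie within $j$ of a given centre.
\item[(b)] $\max_{\gamma\in B}|\gamma|\le Cre^r$ and $\sum_{\gamma\in B}|\gamma|\le Cr^3e^{2r}$.
\item[(c)] At most $Ce^{2r-R/2}$ elements of $B$ have a tile path that leaves $T_o$ by a given edge.
\item[(d)] A $2r$-separated set of tile centres has at most $Cr$ points within $r$ of a given edge.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A point of an edge at distance $u$ from its midpoint has depth at least $u$. A centre within $j$ of the edge therefore projects within $j$ of the midpoint. The region so defined has area $4j\sinh j$, and the centres are uniformly separated. This gives the first bound. The second follows because $\Gamma$ has finitely many orbits of edges and of centres, with finite stabilizers.

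(b) Each edge between $o$ and $\gamma o$ is within $r$ of one of them, which gives the first bound. Up to a constant, the sum is bounded by the number of pairs of centres whose distances to a fixed edge add up to less than $2r$. By (a) this is $O(r^3e^{2r})$.

(c) Let $w$ be the point of the edge nearest to $o$, and let $o'$ be the centre just beyond the edge. Then $d(w,o')=h(w)\le d(w,o)$ and $d(o,o')\ge R$, so $d(o,w)\ge R/2$. The half-plane beyond the edge is thus seen from $o$ under an angle $O(e^{-R/2})$. Comparing areas gives the bound.

(d) The discs of radius $r$ about these centres are disjoint. Each contains a unit disc centred within distance $1$ of the middle segment of length $2r$ of the edge. The $2$-neighbourhood of this segment has area $O(r)$.
\end{proof}

\section{Avoiding links in a random gluing}\label{ap:links}

We prove Lemma~\ref{lem:links}. Part (a) is the lopsided local lemma for random matchings \cite{LMS}. Part (b) follows the plan of the Boppana--Spencer proof of Janson's inequality \cite{BS}, with a forcing map in place of independence.

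Let $\omega$ be the random gluing of the remaining sides. For a partial gluing $F$, put $w_F=\PP(F\subset\omega)$. A shape of length $\ell$ has $n^{\ell-1}(1+O(\theta))$ links, each of probability $n^{-\ell}(1+O(\theta))$. Hence
\begin{equation}\label{eq:mu}
\sum_{\text{links }G}w_G=(1+O(\theta))\,M/n .
\end{equation}
The links that use a given side have total weight at most $C\lambda_1$ if the side is a port, and at most $C\lambda_0$ otherwise. Let $\eta(F)$ be the sum of these weights over the sides of $F$. Then $\eta(F)\le C\theta$ whenever $F$ has at most $\Lambda$ pairs and four ports.

Define $\omega^F$ by forcing the pairs of $F$ one at a time. If $\{u,v\}\in F$ is absent, replace $\{u,u'\},\{v,v'\}$ by $\{u,v\},\{u',v'\}$. Each step has fibres of constant size, so $\omega^F$ has the law of $\omega$ given $F$. Moreover, $\omega^F$ keeps every pair of $\omega$ that is compatible with $F$.

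For a family $\cG$ of links, write $\overline\cG$ for the event that none occurs. If all links of $\cG$ are compatible with $F$, the coupling gives $\PP(\overline\cG\mid F)\le\PP(\overline\cG)$, that is, $\PP(F\mid\overline\cG)\le w_F$.

We claim that for every family $\cG$,
\begin{equation}\label{eq:lll}
\PP(F\mid\overline\cG)\le\frac{w_F}{1-2\eta(F)}\qquad\text{if }\eta(F)\le\tfrac14 .
\end{equation}
Argue by induction on $|\cG|$. Let $\cG_0$ consist of the links of $\cG$ compatible with $F$. We may assume $\cG_0\ne\cG$. Each other link $G$ shares a side with $F$, and $\PP(G\mid\overline{\cG_0})\le2w_G$ by induction. Thus $\PP(\overline\cG\mid\overline{\cG_0})\ge1-2\eta(F)$, while $\PP(F\mid\overline{\cG_0})\le w_F$. This proves \eqref{eq:lll}. Excluding the links one at a time and using \eqref{eq:mu} gives part (a).

For part (b), let $F$ be a link outside $\cG$. The coupling gives
\[
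\frac{\PP(F\mid\overline\cG)}{w_F}=\frac{\PP(\omega^F\in\overline\cG)}{\PP(\omega\in\overline\cG)}
\ge1-\sum_{G\in\cG}\PP\bigl(G\subset\omega^F,\ G\not\subset\omega\bigm|\omega\in\overline\cG\bigr).
\]
The event in the sum is determined by the partners in $\omega$ of the sides of $F$ and $G$. It is thus a disjoint union of events $\{F'\subset\omega\}$, where $F'$ has at most $4\Lambda$ pairs and $\eta(F')\le C\Lambda\theta\le\frac14$. By \eqref{eq:lll}, the conditioning at most doubles its probability.

Without the conditioning, this probability is $\PP(G\mid F)-w_G$ if $G$ is compatible with $F$, and zero otherwise. The compatible links fall into four classes.
\begin{itemize}
\item[-] \emph{No common pair.} Then $\PP(G\mid F)\le w_G(1+C\Lambda^2/n)$. The total is at most $C\Lambda^2M/n^2\le C\Lambda^2\lambda_0$.
\item[-] \emph{Exactly one common port.} Follow the shape of $G$ from that port, revealing $\omega$. The last step must reach a prescribed unused port, which has probability at most $2/n$. The total is at most $4\lambda_1$.
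\item[-] \emph{A common pair but no common port.} Choose the pair, the shape, and the position and direction of the pair in the shape. Both ends must reach prescribed ports, which has probability at most $4/n^2$. The total is at most $8\Lambda\lambda_0$.
\item[-] \emph{Two common ports.} The number of such shapes is bounded independently of $n$. Since $G\ne F$, the link leaves $F$ and returns by a new pair to one of boundedly many sides. The total is $O_\Lambda(1/n)$.
\end{itemize}
Hence $\PP(F\mid\overline\cG)\ge(1-C\Lambda\theta)w_F$ for large $n$. Excluding the links one at a time and using \eqref{eq:mu} gives part (b). \qed

\end{document}
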